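\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\mY}{\mathrm{Y}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Range}{\mathrm{Range}\,}
\newcommand{\re}{\Re e\,}
\newcommand{\im}{\Im m\,}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{appprop}{Proposition}
\renewcommand{\theappprop}{A.\arabic{appprop}}

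\begin{document}

\begin{center}
{\bf\LARGE A Fredholm argument for identifying the relative\\[6pt]
transmission eigenvalues of crack networks}\\[14pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.} We consider the determination, from far field data, of the eigenvalues obtained by placing an artificial sound-soft obstacle over a network of sound-hard cracks. Audibert, Chesnel, Haddar and Napal characterized them by the blow-up of the penalty in the generalized linear sampling method. We give a shorter proof of this characterization. It rests on the observation that the far field equation is a Fredholm equation of the second kind in the energy space of the scattered fields, so that its solvability follows from Rellich's lemma. No density theorem, auxiliary transmission problem or result of the factorization method is needed, and the injectivity assumption on the Herglotz operator of the cracks disappears. The fixed frequency results of the same authors follow as well. We also show that their definition of the exceptional eigenvalues has to be amended when the obstacle is not a ball.

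\section{Introduction}

We consider the problem of extracting spectral information on a network of sound-hard cracks from its far field operator $F$. For scatterers with an interior, eigenvalues can be detected through the breakdown of sampling methods \cite{CCH10}. Subtracting from $F$ the far field operator $F^b$ of an artificial background lets the observer choose the eigenvalue problem \cite{CCMM,ACH17,ACH18}. Audibert, Chesnel, Haddar and Napal \cite{ACHN} applied this to cracks, with a sound-soft obstacle $\Om$ as background. The resulting Relative Transmission Eigenvalues (RTEs) are the eigenvalues of the Laplacian in the cracked domain $\Om$. Their main result \cite[Theorems 3.7 and 3.8]{ACHN} concerns the Generalized Linear Sampling Method (GLSM) \cite{GLSM} for the operator $F^r=F-F^b$. Apart from exceptional wavenumbers $k$, the penalty of this method stays bounded when $k^2$ is not a RTE and is unbounded when it is one.

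The proof in \cite{ACHN}, which is the only one we know of, writes $F^r=G^rH^r$, where $G^r$ solves a transmission problem. It shows that $H^r$ has dense range and that $G^r$ is compact, and it identifies the point sources in the range of $G^r$. The penalty is then compared with $\|H^rg\|^2$ by means of layer potential estimates and of two coercive factorizations quoted from the factorization method. A similar scheme is followed for screens in \cite{CMZ}.

In this work we replace these steps by one application of Green's formula. It shows that $F$ and $-F^b$ are both given by the energy of the scattered field, up to a compact term. The two energies therefore add up in $F^r$, and
\[
F^r=L^*ML,\qquad M=\Id+\text{compact},
\]
where $L$ maps a density to the pair of its scattered fields. We work in the closure of the range of $L$, which we never need to identify. Cancelling $L^*$ turns the far field equation into $M\xi=e_z$, where $e_z$ is a point evaluation, and existence then follows from uniqueness. The same identity controls the penalty. The statements we obtain are also a little stronger. Boundedness holds at every $k^2$ which is not a RTE, and blow-up holds at almost every sampling point. Moreover, we never assume that the Herglotz operator of the cracks is injective, an assumption which fails for a single straight crack.

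Several ideas are borrowed. The opposite signs of sound-soft and sound-hard scatterers are well known in the factorization and monotonicity methods \cite{KG,Fur21}, and artificial far field operators are used in \cite{KL,Fur18} to obtain middle operators with good sign properties. Symmetric factorizations are known for penetrable backgrounds, after multiplication by the adjoint scattering operator (see \cite{ACH19} and its references). Lemma \ref{LemP} is a variant of \cite[Theorem 2.15]{KG}, which we prove directly, and point evaluations of Herglotz waves are used in \cite{Arens}. As in \cite{ACHN}, minimizing sequences are handled following \cite{GLSM,DLSM}, and blow-up is obtained by testing against an eigenfunction, following \cite{CCH10}.

One hypothesis requires care. The blow-up theorem of \cite{ACHN} excludes the Relative Non Scattering Eigenvalues (RNSEs), and its proof uses this only to assert that $F^r$ is injective. We take this injectivity as the meaning of the hypothesis. It does follow from the printed definition of RNSEs when $\Om$ is a ball, as in the algorithms of \cite{ACHN}. For a general $\Om$, we show that the theorem is false with the printed definition.

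The article is organized as follows. Section \ref{SecSetting} fixes the notation and lists the classical facts we use. The characterization of RTEs is proved in Section \ref{SecRTE} (Theorems \ref{ThBounded} and \ref{ThBlowUp}). In Section \ref{SecFixed} we deduce the fixed frequency results of \cite{ACHN}. The appendix, on which these proofs do not depend, establishes the two claims about RNSEs.

\section{Setting of the problem}\label{SecSetting}

Let $d=2$ or $3$ and $k>0$. The cracks form a relatively open subset $\Gamma$ of the boundary of a smooth bounded open set $D\subset\R^d$. They enclose no region, that is, $\R^d\setminus\Gb$ is connected (this is implicit in \cite{ACHN}, where the direct problem is uniquely solvable for all $k$). The artificial obstacle $\Om$ is a smooth bounded domain with connected complement $\Om^c$, and $\Gb\cap\partial\Om=\emptyset$. Since $\partial\Om$ is then connected, so are $\Om\setminus\Gb$ and $\R^d\setminus(\Ob\cup\Gb)$. We write $\nu$ for the outward normals to $D$ and $\Om$, and we fix a ball $B\supset\overline{D}\cup\Ob$ centered at the origin. Functions of $\mH^1_{\loc}(\R^d\setminus\Gb)$ are $\mH^1$ up to the cracks, and Neumann conditions are meant variationally. The space $\mH^1(B\setminus\Gb)\subset\mH^1(D)\oplus\mH^1(B\setminus\overline D)$ is compactly embedded in $\mL^2(B)$.

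By a \emph{solution} we mean a solution of $\Delta u+k^2u=0$. It is \emph{radiating} if it satisfies the Sommerfeld condition. Let $\Phi_z$ be the radiating fundamental solution with source $z$. Far field patterns are normalized so that $\Phi_z^\infty(\theta)=e^{-ik\theta\cdot z}$. The notations $(\cdot,\cdot)$ and $\|\cdot\|$ without subscript refer to $\mL^2(\sph)$.

For $g\in\mL^2(\sph)$, consider the Herglotz wave $v_g(x):=\int_{\sph}g(\theta)e^{ik\theta\cdot x}\,ds(\theta)$. It generates the total fields $u_g=v_g+U_g$ and $u^b_g=v_g+V_g$, where $U_g$, $V_g$ are radiating and
\begin{equation}\label{Direct}
\begin{array}{|rcll}
\Delta u_g+k^2u_g&=&0&\text{in }\R^d\setminus\Gb\\[2pt]
\partial_\nu^\pm u_g&=&0&\text{on }\Gamma,
\end{array}
\qquad\qquad
\begin{array}{|rcll}
\Delta u^b_g+k^2u^b_g&=&0&\text{in }\R^d\setminus\Ob\\[2pt]
u^b_g&=&0&\text{on }\partial\Om.
\end{array}
\end{equation}
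We extend $u_g^b$ by zero. Thus $V_g\in\mH^1_{\loc}(\R^d)$ and $V_g=-v_g$ in $\Om$. The far field operators are $Fg:=U_g^\infty$, $F^bg:=V_g^\infty$ and $F^r:=F-F^b$.

\begin{definition}\label{DefRTE}
The number $k^2$ is a RTE if some non zero $w\in\mH^1(\Om\setminus\Gb)$ vanishes on $\partial\Om$ and satisfies
\begin{equation}\label{Interior}
\Delta w+k^2w=0\ \text{ in }\Om\setminus\Gb,\qquad\partial_\nu^\pm w=0\ \text{ on }\Gamma\cap\Om.
\end{equation}
A RTE is a RNSE if $F^r$ is not injective.
\end{definition}

\noindent A \emph{Dirichlet eigenvalue} will always be one of $-\Delta$ in the uncracked domain $\Om$. For an operator $A$, set $A_\sharp:=|\re A|+\im A$, where $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/(2i)$. The penalty and the cost functional of \cite{ACHN} are
\[
P(g):=(F_\sharp g,g)+(F^b_\sharp g,g),\qquad J^n_z(g):=\alpha_nP(g)+\|F^rg-\Phi_z^\infty\|^2,
\]
where $z\in\Om$ and $\alpha_n>0$ tends to zero. We fix $\eta>1$ and consider any sequence $(g^n_z)$ such that
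\begin{equation}\label{Minimizing}
J^n_z(g^n_z)\le\inf_{g\in\mL^2(\sph)}J^n_z(g)+\alpha_n^\eta.
\end{equation}

We use the following basic facts of scattering theory (see \cite{CK,KG}). The problems \eqref{Direct} are well posed and $F$, $F^b$ are compact. Reciprocity reads $(F^r)^*=\cC F^r\cC$, where $(\cC g)(\theta):=\overline{g(-\theta)}$. Solutions are analytic, and a radiating solution in the whole of $\R^d$ is zero. A radiating solution in a connected exterior domain is determined by its far field (Rellich's lemma). Finally, if $U$ is a radiating solution outside a fixed compact subset of $B$, then
\begin{equation}\label{FarField}
(U^\infty,h)=\int_{\partial B}U\,\partial_r\overline{v_h}-\partial_rU\,\overline{v_h}\,ds,\qquad
-\im\int_{\partial B}U\,\partial_r\overline{U}\,ds=\gamma\,\|U^\infty\|^2,
\end{equation}
where $\gamma>0$ depends only on $k$ and $d$. For such $U$, interior regularity and Green's representation on a sphere slightly smaller than $\partial B$ give
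\begin{equation}\label{Regularity}
\|U\|_{\mL^2(\partial B)}+\|\partial_rU\|_{\mL^2(\partial B)}+\|U^\infty\|\le C\,\|U\|_{\mL^2(B)}.
\end{equation}

\section{Identification of the Relative Transmission Eigenvalues}\label{SecRTE}

\subsection{A symmetric factorization of the relative far field operator}

Let $\mW$ be the space of functions of $\mH^1_{\loc}(\R^d\setminus\Gb)$ which are radiating solutions outside $\Gb\cup\partial\Om$. By the representation just mentioned, it is a Hilbert space for the inner product of $\mH^1(B\setminus\Gb)$. Set
\[
Lg:=(U_g,V_g),\qquad \mX:=\text{closure of }\Range L\text{ in }\mW\times\mW,\qquad G(U,V):=(U-V)^\infty.
\]
The operators $L:\mL^2(\sph)\to\mX$ and $G:\mX\to\mL^2(\sph)$ are bounded, and $F^r=GL$. By the definition of $\mX$, the adjoint $L^*$ is injective. The following properties hold on $\Range L$ and pass to the limit, so they hold for every $(U,V)\in\mX$:
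\begin{equation}\label{PropX}
\begin{array}{|l}
U\text{ is a solution in }\R^d\setminus\Gb,\\[2pt]
V\in\mH^1_{\loc}(\R^d)\text{ is a solution in }\R^d\setminus\partial\Om,\\[2pt]
w=U-V\text{ satisfies \eqref{Interior}}.
\end{array}
\end{equation}
For $f,\varphi\in\mH^1(B\setminus\Gb)$ which are smooth near $\partial B$, define
\[
b(f,\varphi):=\int_{B\setminus\Gb}\nabla f\cdot\nabla\overline\varphi-k^2f\,\overline\varphi\,dx-\int_{\partial B}f\,\partial_r\overline\varphi\,ds.
\]
By \eqref{Regularity}, for $U,U'\in\mW$ we have
\begin{equation}\label{Garding}
|b(U,U')-(U,U')_{\mW}|\le C\,\|U\|_{\mL^2(B)}\|U'\|_{\mL^2(B)}.
\end{equation}
Hence $b(U,U')=(TU,U')_{\mW}$, where $T-\Id$ is compact on $\mW$.

\begin{proposition}\label{PropFacto}
For all $g,h\in\mL^2(\sph)$,
\begin{equation}\label{Energy}
(Fg,h)=b(U_g,U_h),\qquad -(F^bg,h)=\overline{b(V_h,V_g)}.
\end{equation}
Consequently $F^r=L^*ML$ and $G=L^*M$, where $M-\Id$ is compact on $\mX$.
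\end{proposition}

\begin{proof}
Green's formula gives $b(f,u_h)=0$ for all $f$, and $b(f,v_h)=0$ for $f\in\mH^1(B)$. It also gives $b(u^b_h,V_g)=0$, because $u^b_h$ vanishes on $\Ob$. In particular $b(v_h,U_g)=0$ and $b(V_g,v_h)=0$. The first identity of \eqref{FarField} reads $(U^\infty,h)=\overline{b(v_h,U)}-b(U,v_h)$. Therefore
\[
(Fg,h)=-b(U_g,v_h)=b(U_g,U_h),\qquad (F^bg,h)=\overline{b(v_h,V_g)}=-\overline{b(V_h,V_g)}.
\]
Define $M(U,V)$ as the orthogonal projection of $(TU,T^*V)$ onto $\mX$. Then $M-\Id$ is compact, and adding the two identities \eqref{Energy} yields $F^r=L^*ML$. Thus $G$ and $L^*M$ agree on $\Range L$, and so on $\mX$.
\end{proof}

\begin{lemma}\label{LemP}
For every $k>0$ there is $C>0$ such that $0\le P(g)\le C\,\|Lg\|^2_{\mX}$ for all $g$. If $k^2$ is not a Dirichlet eigenvalue, there is also $c>0$ such that $P(g)\ge c\,\|Lg\|^2_{\mX}$ for all $g$.
\end{lemma}

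\begin{proof}
From \eqref{Energy} and \eqref{FarField}, we get $\im(Fg,g)=\gamma\|U_g^\infty\|^2$ and $\im(F^bg,g)=\gamma\|V_g^\infty\|^2$. These two terms are nonnegative and at most $C\|Lg\|_{\mX}^2$.

Now let $A=\re F$ and $Sg=U_g$, or let $A=-\re F^b$ and $Sg=V_g$. In both cases $A=S^*(\re T)S$ by \eqref{Energy}. Since $\re T-\Id$ is compact, the quadratic form of $\re T$ is nonnegative on a subspace of finite codimension, and so is that of $A$. Hence $A$ has finitely many negative eigenvalues $-\lambda_1,\dots,-\lambda_N$, counted with multiplicity. Associated orthonormal eigenvectors belong to $\Range A$, so they have the form $S^*y_j$. The upper bound follows from
\[
(|A|g,g)=(Ag,g)+2\sum_{j=1}^N\lambda_j\,|(Sg,y_j)_{\mW}|^2\le C\,\|Sg\|_{\mW}^2.
\]

If the lower bound fails, there are $g_m$ such that $\|Lg_m\|_{\mX}=1$, $P(g_m)\to0$ and $Lg_m$ converges weakly to some $(U,V)\in\mX$. The imaginary parts computed above show that $U^\infty=V^\infty=0$. By \eqref{PropX} and Rellich's lemma, $U=0$, and $V=0$ outside $\Om$. Since $k^2$ is not a Dirichlet eigenvalue, $V=0$ in $\Om$ too. As $M-\Id$ is compact, we obtain $(F^rg_m,g_m)=(MLg_m,Lg_m)_{\mX}\to1$. This contradicts the inequality $|(F^rg,g)|\le|(Fg,g)|+|(F^bg,g)|\le P(g)$.
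\end{proof}

\subsection{Determination of the eigenvalues from the data}

By the upper bound of Lemma \ref{LemP}, there is a continuous nonnegative quadratic form $Q$ on $\mX$ such that $Q(Lg)=P(g)$. Since $\Range L$ is dense in $\mX$, condition \eqref{Minimizing} becomes
\begin{equation}\label{Key}
\alpha_nP(g^n_z)+\|F^rg^n_z-\Phi_z^\infty\|^2\le\alpha_nQ(\xi)+\|G\xi-\Phi_z^\infty\|^2+\alpha_n^\eta\qquad\forall\xi\in\mX.
\end{equation}
For $z\in\Om$, the map $(U,V)\mapsto-V(z)$ is continuous on $\mX$, by \eqref{PropX} and interior regularity. We write it as $(\cdot,e_z)_{\mX}$. Then $(h,\Phi_z^\infty)=v_h(z)=-V_h(z)=(Lh,e_z)_{\mX}$ for all $h$, that is,
\begin{equation}\label{PointSource}
\Phi_z^\infty=L^*e_z.
\end{equation}
The far field equation $G\xi=\Phi_z^\infty$ is therefore the equation of the second kind $M\xi=e_z$.

\begin{theorem}\label{ThBounded}
Suppose that $k^2$ is not a RTE, and let $z\in\Om$. Then exactly one $\xi_z\in\mX$ satisfies $G\xi_z=\Phi_z^\infty$, and the sequence $(P(g^n_z))$ is bounded.
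\end{theorem}

\begin{proof}
Let $(U,V)\in\ker M=\ker G$. By Rellich's lemma, $w=U-V$ vanishes outside $\Om$, and hence on $\partial\Om$. It satisfies \eqref{Interior} and $k^2$ is not a RTE, so it vanishes in $\Om$ as well. Since $\Gb\cap\partial\Om=\emptyset$, \eqref{PropX} shows that $U=V$ is a radiating solution in all of $\R^d$. Thus $U=V=0$. By the Fredholm alternative, $M$ is invertible and $\xi_z=M^{-1}e_z$. Taking $\xi=\xi_z$ in \eqref{Key} gives $P(g^n_z)\le Q(\xi_z)+\alpha_n^{\eta-1}$.
\end{proof}

\begin{theorem}\label{ThBlowUp}
Suppose that $k^2$ is a RTE which is neither a Dirichlet eigenvalue nor a RNSE. Then $P(g^n_z)\to+\infty$ for almost every $z\in\Om$. In particular, $z\mapsto\liminf_{n}P(g^n_z)$ is unbounded on every non empty open subset of $\Om$.
\end{theorem}

\begin{proof}
Let $w_0$ be an eigenfunction as in Definition \ref{DefRTE}, and consider the single layer potential
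\[
\sigma(z):=\int_{\partial\Om}\Phi_z\,\partial_\nu w_0\,ds.
\]
If $\sigma$ vanished in $\Om$, it would vanish on $\partial\Om$, and then outside by uniqueness for the exterior Dirichlet problem. The jump $-\partial_\nu w_0$ of its normal derivative would be zero, and unique continuation would give $w_0=0$. So $\sigma$ is a non zero analytic function in $\Om$, and its zeros in $\Om$ form a null set. It remains to prove that $\sigma(z)=0$ whenever $\liminf_nP(g^n_z)<+\infty$.

Since $F^r$ is injective, so is $(F^r)^*=\cC F^r\cC$. Thus $F^r$ and $G$ have dense range, and \eqref{Key} implies $F^rg^n_z\to\Phi_z^\infty$. By Lemma \ref{LemP}, a subsequence of $(Lg^n_z)$ converges weakly to some $(U,V)\in\mX$, and then $G(U,V)=\Phi_z^\infty$. By Rellich's lemma, $w=U-V$ equals $\Phi_z$ on $\partial\Om$. Both $w$ and $w_0$ satisfy \eqref{Interior}, so Green's formula gives
\[
\sigma(z)=\int_{\partial\Om}w\,\partial_\nu w_0\,ds=\int_{\partial\Om}w_0\,\partial_\nu w\,ds=0.\qedhere
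\]
\end{proof}

\begin{remark}
These are Theorems 3.7 and 3.8 of \cite{ACHN}. There, both assume in addition that $\mathcal{H}_\Gamma:g\mapsto\partial_\nu v_g|_\Gamma$ is injective, and the first also excludes Dirichlet eigenvalues.
\end{remark}

\section{Consequences for measurements at a fixed frequency}\label{SecFixed}

In this section we recover Theorems 4.1 and 4.3 of \cite{ACHN}. Throughout, $k^2$ is neither a RTE nor a Dirichlet eigenvalue.

\subsection{Convergence of the minimizing sequence}

Let $\mY:=\mH^{-1/2}(\partial\Om)\times\mH^{-1/2}(\Gamma\cap\Om^c)$. Set $H_{\partial\Om}g:=\partial_\nu^+u^b_g|_{\partial\Om}$ and $H^rg:=(H_{\partial\Om}g,\partial_\nu u^b_g|_{\Gamma\cap\Om^c})$. For $\psi=(\psi_1,\psi_2)\in\mY$, the notation $G^r\psi$ of \cite{ACHN} stands for the far field of the function $w\in\mW$ which satisfies \eqref{Interior} and
\begin{equation}\label{Traces}
\partial_\nu^-w-\partial_\nu^+w=\psi_1\ \text{ on }\partial\Om,\qquad-\partial_\nu^\pm w=\psi_2\ \text{ on }\Gamma\cap\Om^c.
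\end{equation}
For $z\in\Om$, let $w_z^\Gamma\in\mH^1(\Om\setminus\Gb)$ be the function which satisfies \eqref{Interior} and equals $\Phi_z$ on $\partial\Om$.

\begin{theorem}\label{ThConv}
For $z\in\Om$, the only $\psi\in\mY$ such that $G^r\psi=\Phi_z^\infty$ is
\[
\psi_z:=\big(\partial_\nu(w_z^\Gamma-\Phi_z)|_{\partial\Om},\,-\partial_\nu\Phi_z|_{\Gamma\cap\Om^c}\big),
\]
and $H^rg^n_z\to\psi_z$ strongly in $\mY$.
\end{theorem}

\begin{proof}
By Rellich's lemma, the only $w\in\mW$ which satisfies \eqref{Interior} and $w^\infty=\Phi_z^\infty$ is the function equal to $\Phi_z$ outside $\Om$ and to $w_z^\Gamma$ inside. Its data \eqref{Traces} are $\psi_z$, which proves the first claim. Moreover, this $w$ is the difference of the two components of $\xi_z$.

By Lemma \ref{LemP}, $Q^{1/2}$ is an equivalent Hilbert norm on $\mX$. With $\xi=\xi_z$, inequality \eqref{Key} gives $\limsup_nQ(Lg^n_z)\le Q(\xi_z)$ and $GLg^n_z\to G\xi_z$. Since $G$ is injective, $Lg^n_z$ converges weakly to $\xi_z$, and the bound on the norms makes the convergence strong. Hence $U_{g^n_z}-V_{g^n_z}\to w$ in $\mW$. Normal traces are continuous on $\mW$, and the data \eqref{Traces} of $U_g-V_g=u_g-u_g^b$ are $H^rg$. This proves the second claim.
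\end{proof}

\subsection{Detection of cracks inside the artificial obstacle}

Let $w_z\in\mH^1(\Om)$ be the solution in the uncracked domain $\Om$ which equals $\Phi_z$ on $\partial\Om$.

\begin{theorem}
The following are equivalent, the limits being taken in $\mH^{-1/2}(\partial\Om)$:
\begin{itemize}
\item[(i)] $\Gamma\cap\Om=\emptyset$;
\item[(ii)] $H_{\partial\Om}g^n_z\to\partial_\nu(w_z-\Phi_z)$ for almost every $z\in\Om$;
\item[(iii)] $\im(H_{\partial\Om}g^n_z)\to0$ for almost every $z\in\Om$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{ThConv}, $H_{\partial\Om}g^n_z\to\partial_\nu(w^\Gamma_z-\Phi_z)$, so (i) implies (ii). The function $\im\Phi_z$ is a solution in all of $\R^d$, so $\im w_z=\im\Phi_z$ and (ii) implies (iii).

Suppose that (iii) holds and that there is $x_0\in\Gamma\cap\Om$. For almost every $z$, the functions $\im w_z^\Gamma$ and $\im\Phi_z$ share their Cauchy data on $\partial\Om$, so they agree in $\Om\setminus\Gb$. Hence $\nu(x_0)\cdot\nabla\im\Phi_z(x_0)=0$, and by continuity this holds for all $z\in\Om$. But $\im\Phi_z(x)$ is a nonconstant analytic function of $|x-z|$, so this fails at $z=x_0+t\nu(x_0)$ for small $t>0$.
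\end{proof}

\section*{Appendix}

In \cite[Definition 3.2]{ACHN}, a RTE is called a RNSE when one of its eigenfunctions is a Herglotz wave. The last proof of that article asserts that $F^r$ is injective otherwise. We first check this for balls, so that for them Theorem \ref{ThBlowUp} holds with either definition. We then show that for a general $\Om$ the printed definition makes \cite[Theorem 3.8]{ACHN} false. We use that an isolated singularity of a solution with finite $\mH^1$ norm is removable, since points have zero capacity.

\begin{appprop}
If $\Om$ is a ball and $F^rg=0$ with $g\ne0$, then $v_g$ is an eigenfunction in the sense of Definition \ref{DefRTE}.
\end{appprop}

\begin{proof}
We may take $\Om=\{|x|<\rho\}$. For $d=2$, separation of variables gives, outside $\Om$,
\[
V_g=\sum_{m\in\mathbb{Z}}a_m\,J_m(k\rho)\,\frac{H^{(1)}_m(kr)}{H^{(1)}_m(k\rho)}\,e^{im\vartheta}
\]
with bounded coefficients $a_m$. The terms are $O(C^{|m|}/|m|!)$, locally uniformly in $r>0$. The same holds for $d=3$ with spherical harmonics. The series thus defines a solution in $\R^d\setminus\{0\}$, which coincides with $U_g$ by Rellich's lemma. Its singularity is removable, so it is zero. Hence $v_g=u_g$ satisfies \eqref{Interior}, and $v_g=u_g^b=0$ on $\partial\Om$.
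\end{proof}

\begin{appprop}
For $d=2$ and $k=1$, there are $\Gamma$ and $\Om$ with the following properties. The operator $\mathcal{H}_\Gamma$ is injective, $k^2$ is a RTE but not a Dirichlet eigenvalue, and no eigenfunction is a Herglotz wave. Nevertheless, $z\mapsto\sup_nP(g^n_z)$ is bounded on compact subsets of $\Om$.
\end{appprop}

\begin{proof}
Let $D$ be a disk of radius $1/2$ with $0\in\partial D$. Take $\Gamma=\{x\in\partial D\,;\,|x|<\varepsilon\}$ with $\varepsilon$ small, and $B=\{|x|<4\}$. If $\mathcal{H}_\Gamma g=0$, then $\partial_\nu v_g=0$ on $\partial D$ by analyticity. Since $1$ is not a Neumann eigenvalue of $D$, the operator $\mathcal{H}_\Gamma$ is injective. Let $g_0$ be the constant $1/(2\pi)$, so that $v_{g_0}(x)=J_0(|x|)$. We shall choose for $\Om$ a nodal domain of $\re u_{g_0}$.

\medskip\noindent\textbf{Step 1.} We show that $\delta:=\|U_{g_0}\|_{\mH^1(B\setminus\partial D)}$ tends to zero with $\varepsilon$. Set $Z:=U_{g_0}/(1+\delta)$. Any weak limit of $Z$ in $\mH^1(B\setminus\partial D)$ extends to a radiating solution in $\R^2\setminus\{0\}$ with a removable singularity, so it is zero. Hence $Z\to0$ in $\mL^2(B)$. The first identity of \eqref{Energy}, which does not involve $\Om$, and \eqref{Regularity} give $b(Z,Z)=(Z^\infty,g_0)/(1+\delta)\to0$. Estimate \eqref{Garding} holds for $Z$ uniformly in $\varepsilon$, so $\delta/(1+\delta)\to0$.

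\medskip\noindent\textbf{Step 2.} We construct $\Om$. We have $\Phi_y-\overline{\Phi_y}=\frac{i}{2}J_0(|\cdot-y|)=\frac{i}{4\pi}v_{\cC\Phi_y^\infty}$. By Green's representation, $\overline U+\frac{i}{4\pi}v_{\cC U^\infty}$ is therefore radiating whenever $U$ is. It follows that
\[
u:=\re u_{g_0}=u_{\cC h},\qquad\text{where}\quad h:=g_0+\frac{i}{8\pi}Fg_0.
\]
By Step 1, $u\to J_0(|\cdot|)$ in $C^1$ on the annulus $2\le|x|\le3$. We have $J_0(2)>0>J_0(3)$ and $J_0'<0$ on $[2,3]$. For small $\varepsilon$, the zeros of $u$ in the annulus thus form a smooth star-shaped curve, which tends to the circle whose radius is the first zero $j_0$ of $J_0$. Let $\Om$ be the interior of this curve. Then $\Gb\subset\Om$, and $1$ is a RTE with eigenfunction $u$. In particular $h\ne0$. Outside $\Om$, uniqueness gives $u=u^b_{\cC h}$. Hence $F^r\cC h=0$, that is, $(F^r)^*h=0$.

\medskip\noindent\textbf{Step 3.} For small $\varepsilon$, the value $1$ is the lowest RTE and is simple. Otherwise, along a sequence $\varepsilon\to0$, there would be two $\mL^2$-orthonormal eigenfunctions with eigenvalues at most $1$. Extended by zero, they are bounded in $\mH^1(B\setminus\partial D)$. The singularity at $0$ being removable, a subsequence converges in $\mL^2(B)$ to two orthonormal Dirichlet eigenfunctions of the disk $\{|x|<j_0\}$, with eigenvalues at most $1$. This is impossible, because the first eigenvalue of that disk is $1$ and is simple.

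A Dirichlet eigenfunction of $\Om$ with eigenvalue $1$ would now minimize the Rayleigh quotient of the cracked domain, so it would be a multiple of $u$. Then $U_{\cC h}$ would be a radiating solution in all of $\R^2$, hence zero, and we would have $\mathcal{H}_\Gamma\cC h=0$. So $1$ is not a Dirichlet eigenvalue. In particular, no eigenfunction is a Herglotz wave.

\medskip\noindent\textbf{Step 4.} We fix such an $\varepsilon$ and bound the penalty. The proof of Theorem \ref{ThBounded} shows that $(U,V)\mapsto(U-V)|_\Om$ maps $\ker M$ injectively into the eigenspace. Hence $\dim\ker M^*=\dim\ker M\le1$. From $L^*M^*Lh=(F^r)^*h=0$ we get $M^*Lh=0$, and $Lh\neq0$ because $V_h=-v_h$ in $\Om$. Thus $\Range M=\{Lh\}^\perp$.

Next, $g_0=\Phi_0^\infty/(2\pi)$ and $Fg_0$ belong to $\Range L^*$, by \eqref{PointSource} and \eqref{Energy}. So $h=L^*y$ for some $y\in\mX$. The orthogonal projection of $\Phi_z^\infty$ onto $\{h\}^\perp$ is $L^*(e_z-c_zy)$, where $c_z=(\Phi_z^\infty,h)/\|h\|^2$. In particular $e_z-c_zy$ is orthogonal to $Lh$, so it equals $M\xi$ for some $\xi$ with $\|\xi\|_{\mX}\le C(1+\|e_z\|_{\mX})$. Then $G\xi$ is the point of $\{h\}^\perp$ closest to $\Phi_z^\infty$, while $F^rg^n_z\in\{h\}^\perp$. Inequality \eqref{Key} therefore gives $P(g^n_z)\le Q(\xi)+\alpha_n^{\eta-1}$. This concludes the proof, since $\|e_z\|_{\mX}$ is bounded on compact subsets of $\Om$.
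\end{proof}

\end{document}
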